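\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\id}{\mathrm{id}}

\newtheoremstyle{thm}{}{}{\itshape}{}{\bfseries}{}{ }%
  {\thmnumber{#2.\hspace{1.5mm}}\thmname{#1}.}
\newtheoremstyle{rmk}{}{}{}{}{\bfseries}{}{ }%
  {\thmnumber{#2.\hspace{1.5mm}}\thmname{#1}.}
\numberwithin{equation}{subsection}
\theoremstyle{thm}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{rmk}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\title{Line bundles over semirings without descent theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borger and Jun that a module over a
commutative semiring is invertible if and only if it is locally free of rank
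$1$, in either the Zariski or the fpqc topology. The main step is to write down
the inverse of an fpqc-locally trivial module as the solution set of finitely
many linear equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the definition of a line bundle in scheme theory over
semirings. Over a ring, one may ask a module to have a tensor inverse, or to be
trivial on a Zariski cover, or to be trivial on a flat cover, and the choice
makes no difference. Once subtraction is given up, such coincidences have to be
checked again, and some fail. For instance, a finitely generated projective
module need no longer be locally free. The main theorem of
Borger--Jun~\cite{BJ}, their theorem~1.1, says that nothing goes wrong in
rank~$1$:

\begin{theorem}\label{thm:main}
For a module $M$ over a commutative semiring $R$, these are equivalent:
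\begin{enumerate}
\item $M$ is invertible,
\item $M$ is Zariski-locally free of rank $1$,
\item $M$ is fpqc-locally free of rank $1$.
\end{enumerate}
\end{theorem}

Our purpose is to prove this directly from the definitions. The implication
which ordinarily takes some theory is (3)$\Rightarrow$(1), since an inverse
known to exist over a cover has to be produced over the base. So one might ask:

\vspace{3mm}
\emph{Can the inverse be written down over the base in the first place?}
\vspace{3mm}

It can. A basis vector over the cover involves only finitely many elements
$m_1,\dots,m_n$ of $M$, and the inverse is
$$
N=\{(r_1,\dots,r_n)\in R^n \mid r_im_j=r_jm_i \text{ for all } i,j\}.
$$
Because $N$ is a finite limit, flatness lets us compute it over the cover, where
it is visibly free of rank $1$. We need no descent data, dualizability,
projectivity, or finite presentation. The implication (1)$\Rightarrow$(2) comes
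down to one equation between scalars, $a^2=ca$.

\vspace{3mm}
\emph{Contents of the sections.}
Section~\ref{sec:prelim} fixes the definitions, which are those of~\cite{BJ}.
Section~\ref{sec:zariski} checks that Zariski covers are faithfully flat.
Section~\ref{sec:line} proves theorem~\ref{thm:main}. No result of~\cite{BJ} is
used, and we do not treat its other theorems, on higher rank, narrow class
groups, and $\mathrm{GL}_n$.

\vspace{3mm}
\emph{Previous work.}
The flat topology over semirings goes back to To\"en--Vaqui\'e~\cite{TV}.
Borger and Jun deduce (3)$\Rightarrow$(1) from faithfully flat descent, which
rests on Beck's monadicity theorem, by way of the theory of dualizable modules.
For (1)$\Rightarrow$(2), they realize $M$ as the image of an idempotent matrix
and show that all its $2\times2$ submatrices are singular. Invertibility is also
descended through dualizability by Brandenburg~\cite[\S4.10]{Br}, in general
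tensor categories. The other standard route, over rings, is to descend finite
presentation and flatness~\cite[tag 03C4]{Stacks} and then to use that finitely
presented flat modules are projective. Proposition~\ref{pro:inverse} replaces
both routes. We have not found its proof in the literature, although the
equations defining $N$ are just the familiar ones expressing proportionality.

The other steps are adaptations of known arguments. Lemma~\ref{lem:cover} is one
direction of~\cite[5.1]{BJ}, proved here by the usual partition of unity and
without the sheaf axiom. The cover in~(\ref{pro:trivialize}) is the classical
one for ringed spaces~\cite[tag 01CR]{Stacks}. As we recall it,
Mathlib~\cite{Mathlib} has a formal proof of (1)$\Rightarrow$(2) over semirings
using this same cover, together with the facts that invertibility survives
localization and that a surjection of invertible modules is bijective. The
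equation $a^2=ca$ takes the place of those two facts.

\section{Preliminaries}\label{sec:prelim}

All semirings are commutative, with $0$ and $1$. Fix a semiring $R$, and write
$\otimes$ for $\otimes_R$. An ideal is a submodule of $R$. Limits and filtered
colimits in the category $\Mod(R)$ of $R$-modules are computed on underlying
sets. Finite products are also direct sums, and so tensoring preserves them.

For an $R$-algebra $S$ and an $R$-module $X$, put $X_S=S\otimes X$. Then
$(X\otimes Y)_S=X_S\otimes_S Y_S$. If $S=R[1/a]$, then $X_S$ is the module of
fractions $X[1/a]$, that is, the colimit of
$X\xrightarrow{a}X\xrightarrow{a}\cdots$.

\begin{definition}
An $R$-algebra $S$ is \emph{flat} if the functor $X\mapsto X_S$ preserves finite
limits. It is \emph{faithfully flat} if this functor also reflects isomorphisms.
\end{definition}

\begin{definition}
An $R$-module $M$ is \emph{fpqc-locally free of rank $1$} if there are finitely
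many flat $R$-algebras $R_i$, with faithfully flat product, such that
$M_{R_i}\cong R_i$ as $R_i$-modules. If the $R_i$ can be chosen of the form
$R[1/a_i]$, it is \emph{Zariski-locally free of rank $1$}.
\end{definition}

\begin{definition}
An $R$-module $M$ is \emph{invertible} if $M\otimes-$ is an equivalence from
$\Mod(R)$ to itself.
\end{definition}

This holds if and only if $M\otimes N\cong R$ for some $N$. Indeed, an
equivalence has $R$ in its essential image, and conversely $N\otimes-$ is a
quasi-inverse.

\section{Zariski covers}\label{sec:zariski}

\begin{lemma}\label{lem:cover}
If $a_1,\dots,a_n\in R$ generate the unit ideal, then each $R[1/a_i]$ is flat
and $\prod_iR[1/a_i]$ is faithfully flat.
\end{lemma}

\begin{proof}
Flatness holds because filtered colimits and products commute with finite
limits. Next, an ideal containing a power of every $a_i$ contains $1$, as one
sees by raising an equation $1=\sum_ib_ia_i$ to a high power. Now let
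$u\colon X\to Y$ be a map which is bijective after inverting each $a_i$. If
$u(x)=u(x')$ and $y\in Y$, then both of the ideals
$$
\{r\in R\mid rx=rx'\},\qquad \{r\in R\mid ry\in u(X)\}
$$
contain a power of every $a_i$. So both contain $1$, and $u$ is bijective.
\end{proof}

\section{Line bundles}\label{sec:line}

\begin{proposition}\label{pro:trivialize}
Let $M$ be an invertible $R$-module.
\begin{enumerate}
\item There are finitely many $m_i\in M$ and linear maps $f_i\colon M\to R$ with
$\sum_if_i(m_i)=1$.
\item Let $m\in M$, let $f\colon M\to R$ be linear, and put $a=f(m)$. Then
$M[1/a]$ is free over $R[1/a]$ with basis $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Choose an isomorphism $\mu\colon M\otimes N\to R$, write
$\mu^{-1}(1)=\sum_im_i\otimes n_i$, and put $f_i(x)=\mu(x\otimes n_i)$.

(2): Since the functor $M\otimes-$ is full, every endomorphism of
$M=M\otimes R$ is multiplication by a scalar. So there is a $c\in R$ such that
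$$
f(x)\,m=cx\quad\text{for all }x\in M.
$$
Taking $x=m$ and applying $f$ gives $a^2=ca$. Over $R[1/a]$ we therefore have
$c=a$, and the maps $r\mapsto rm$ and $x\mapsto f(x)/a$ are inverse to each
other.
\end{proof}

\begin{proposition}\label{pro:inverse}
Let $S$ be a faithfully flat $R$-algebra, and let $M$ be an $R$-module with
$M_S\cong S$ as $S$-modules. Then $M$ is invertible. More precisely, if
$\sum_{i=1}^ns_i\otimes m_i$ is a basis of $M_S$ and
$$
N=\{r\in R^n\mid r_im_j=r_jm_i\text{ for all }i,j\},
$$
then $M\otimes N\cong R$.
\end{proposition}

\begin{proof}
Consider the two maps
$$
M\otimes N\xrightarrow{\ \alpha\ }M^n\xleftarrow{\ \beta\ }R,
\qquad
\alpha(m\otimes r)=(r_im)_i,\quad \beta(c)=(cm_i)_i.
$$
We claim that $\alpha_S$ and $\beta_S$ are injective and have the same image.

Use the given basis to identify $M_S$ with $S$, and let $x_i\in S$ correspond to
$1\otimes m_i$. Thus $\sum_is_ix_i=1$. Write $x=(x_1,\dots,x_n)$. The map
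$\beta_S\colon S\to S^n$ is $s\mapsto sx$. Its image is $Sx$, and it is
injective because it has the left inverse $t\mapsto\sum_is_it_i$.

The module $N$ is the equalizer of two linear maps
$R^n\rightrightarrows M^{n\times n}$. So flatness identifies $N_S$ with
$$
\{t\in S^n\mid t_ix_j=t_jx_i\text{ for all }i,j\},
$$
and $\alpha_S$ is the inclusion of $M_S\otimes_SN_S=N_S$ in $S^n$. This
submodule contains $Sx$. It equals $Sx$, because each of its elements $t$
satisfies
$$
t_j=\sum_is_ix_it_j=\Big(\sum_is_it_i\Big)x_j\quad\text{for all }j.
$$
This proves the claim.

Now let $P$ be the fiber product of $\alpha$ and $\beta$. By flatness, $P_S$ is
the fiber product of $\alpha_S$ and $\beta_S$. So by the claim, both projections
$$
M\otimes N\longleftarrow P\longrightarrow R
$$
become isomorphisms over $S$. Since $S$ is faithfully flat, they are
isomorphisms.
\end{proof}

\subsection{Proof of~(\ref{thm:main})}
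(1)$\Rightarrow$(2): Take $f_i$ and $m_i$ as in~(\ref{pro:trivialize}), and put
$a_i=f_i(m_i)$. Then $M$ is free of rank $1$ over each $R[1/a_i]$. Since
$\sum_ia_i=1$, these algebras form a cover, by~(\ref{lem:cover}).

(2)$\Rightarrow$(3): This holds by definition.

(3)$\Rightarrow$(1): Let $(R_i)_i$ be a trivializing cover, and put
$S=\prod_iR_i$. Then $M_S=\prod_iM_{R_i}\cong S$ as $S$-modules, and
so~(\ref{pro:inverse}) applies. \qed

\begin{remark}
The two refinements of the theorem in~\cite[10.7, 10.8]{BJ} follow as well.
First, suppose an invertible module $M$ is the image of an idempotent matrix
$\pi\in R^{n\times n}$. Then $\pi_{ij}=p_i(v_j)$, where $v_j\in M$ is the $j$-th
column and $p_i\colon M\to R$ is the $i$-th coordinate. So $M$ is free of
rank $1$ over each $R[1/\pi_{ij}]$, by~(\ref{pro:trivialize})(2). Also, for any
$m=(r_j)_j\in M$ we have $m=\pi^2m=\sum_{i,j}\pi_{ij}r_jv_i$. Hence every value
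$f(m)$ of a linear map $f\colon M\to R$ lies in the ideal generated by the
$\pi_{ij}$, and this is the unit ideal by~(\ref{pro:trivialize})(1).

Second, the theorem gives the same line bundles for any topology between the
Zariski and fpqc topologies, such as the Zariski topology in the sense
of~\cite{TV}.
\end{remark}

\end{document}
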